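\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Sharp uniqueness criteria for heterogeneous\\ scalar conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghoshal, Sylla and Venkatesh recently showed that Kružkov's inequalities can admit many solutions once the $L^\infty$ norm has blown up. Their solutions do not satisfy the equation in the weak sense. We prove that uniqueness also fails among \emph{weak} entropy solutions, even for a smooth, strictly convex flux with bounded characteristic speed, and we locate the exact threshold. If $f$ and $\dv_xf$ grow at most like $\omega(|u|)$, and nothing enters from spatial infinity, then an entropy solution with $|\{|u|>k\}|=o(1/\omega(k))$ is the only one. This covers all solutions when $\int^\infty dk/\omega=\infty$. For every other $\omega$ we construct a continuum of weak entropy solutions with the same $C_c^\infty$ datum and $|\{|u|>k\}|=O(1/\omega(k))$. For the fluxes $g(x)h(u)$ we replace the known sufficient condition for non-uniqueness by a necessary and sufficient one, with no restriction on the zero set of $g$. Finally, for every smooth flux with $f(x,0)=0$, in any dimension, a principle of maximal dissipation selects a unique contraction semigroup on $L^1$.
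\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns the initial value problem
\begin{equation}\label{claw}
u_t+\dv\big(f(x,u)\big)=0,\qquad u(x,0)=u_0(x),\qquad x\in\R^n.
\end{equation}
Kružkov \cite{K} proved that bounded entropy solutions are unique, and that they exist globally under assumptions which include a lower bound on $\dv_xf_u$. The regularity needed for uniqueness was lowered in \cite{KR,H}, an $L^1$ theory based on the kinetic formulation was given by Dalibard \cite{Dal}, and coercive fluxes in one dimension were treated by Colombo, Perrollaz and Sylla \cite{CPS}. For a general smooth flux, however, bounded data can blow up in finite time. Carrillo, Di Francesco and Toscani \cite{CDT} studied this in a model of condensation.

For homogeneous fluxes, unbounded solutions may fail to be unique because waves arrive from spatial infinity \cite{GP}. Ghoshal, Sylla and Venkatesh \cite{GSV} discovered a local mechanism, and their paper is our starting point. They consider $n=1$ and
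\begin{equation}\label{mult}
f(x,u)=g(x)h(u),
\end{equation}
with $h$ strictly convex, the model being $xu^2$. If $g$ changes sign at a point with non-zero one-sided derivatives, they find a bounded datum with infinitely many entropy solutions \cite[Theorem 2.9]{GSV}. They also select one solution by front tracking and a Lax-type condition at the zeros of $g$ \cite[Theorems 3.2--3.4]{GSV}.

Several questions remain. The competing solutions in \cite{GSV} violate the Rankine--Hugoniot condition at the zero of $g$, so one could hope that the conservation law itself restores uniqueness. They also blow up at a definite rate, so one could hope that a condition weaker than boundedness is enough. We show that the first hope is false, and determine exactly how far the second is true. We then decide which fluxes \eqref{mult} lose uniqueness, and give a selection principle that needs no convexity, no product structure and no restriction on the dimension.

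Some of our tools come from earlier work. Doubling of variables with error terms is in the spirit of Bouchut and Perthame \cite{BP}, and treating truncations as approximate solutions is the idea behind the renormalised solutions of Bénilan, Carrillo and Wittbold \cite{BCW}. Our weak solutions reproduce at $u=\infty$ the non-classical stationary shocks known for discontinuous fluxes \cite{AMG,AKR}. To build them we use a bottleneck as in Colombo and Goatin \cite{CG}, and Temple's singular mapping \cite{T}. The selection principle is a relative of Dafermos' entropy rate criterion \cite{Daf}, and the selected semigroup is a non-linear analogue of the minimal semigroup of an exploding Markov chain \cite{Kato}.

\subsection{Structure of the paper}
The remainder of the introduction fixes the notation and lists the results. Section~\ref{s:uni} proves the uniqueness theorem, and Section~\ref{s:non} the counter-examples that show it to be sharp. Section~\ref{s:mult} treats the fluxes \eqref{mult}, and Section~\ref{s:sel} the selection principle. Particular fluxes are discussed in Section~\ref{s:ex}.

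\subsection{Preliminaries}\label{s:prelim}
Let $\Omega_T=\R^n\times(0,T)$ with $T\le\infty$, and let $\sgn0=0$. We write $f\circ u$ for $f(x,u(x,t))$, $v^K=\max(-K,\min(v,K))$ for truncation, and
\[
d(x,k)=\dv_xf(x,k),\qquad q(x,a,b)=\sgn(a-b)\big(f(x,a)-f(x,b)\big).
\]
If $u$ and $f\circ u$ are locally integrable, the \emph{dissipation at level $k$} is the distribution
\[
D_k[u]=-\partial_t|u-k|-\dv q(x,u,k)-\sgn(u-k)\,d(x,k).
\]
We call $u$ an \emph{entropy solution} of \eqref{claw} if $u,f\circ u\in L^1_\loc(\R^n\times[0,T))$, if $D_k[u]\ge0$ in $\Omega_T$ for all $k\in\R$, and if $u(t)\to u_0$ in $L^1_\loc$ as $t\to0$ outside a null set of times. As usual, this is equivalent to Kružkov's inequalities with the initial term. It is a \emph{weak entropy solution} if also $u_t+\dv(f\circ u)=0$ in distributions. It is \emph{flux-bounded} if $f\circ u\in L^\infty$; this is part of the definition in \cite{GSV}.

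The distribution $D_k[u]$ is the mean of its one-sided limits in $k$. A lower bound for it therefore need only be checked when $\{u=k\}$ is null. In particular, the entropy inequalities are preserved when $u_j\to u$ and $f\circ u_j\to f\circ u$ in $L^1_\loc$.

For $|k|<K$ we have $\sgn(v-k)=\sgn(v^K-k)$ and
\begin{equation}\label{split}
|v-k|=|v^K-k|+|v-v^K|,\qquad q(x,v,k)=q(x,v^K,k)+q(x,v,v^K).
\end{equation}
Hence the distribution
\[
R_k[v]=D_k[v^K]-D_0[v^K],\qquad K>|k|,
\]
does not depend on $K$. It is defined for every $v\in L^1_\loc$, and equals $D_k[v]-D_0[v]$ when $f\circ v\in L^1_\loc$.

We use the classical theory in the following form. Let $F(x,u)$ and $\beta(x,u)$ be smooth, bounded with all their derivatives, and independent of $x$ for large $|x|$, with $\beta_u\ge0$. By \cite{K}, for bounded data the equation $u_t+\dv(F\circ u)+\beta(x,u)=0$ has a unique solution which is bounded on bounded time intervals and satisfies $D_k[u]\ge\sgn(u-k)\beta(x,u)$, with $D_k$ formed from $F$. It is continuous in time with values in $L^1_\loc$. The solution operator preserves order, contracts $L^1$ distances and has finite speed of propagation. If $u_0\in C_c^\infty$ and $\beta(x,u_0)=0$, comparison with $u_0$ gives
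\begin{equation}\label{lip}
\|u(t)-u(s)\|_1\le|t-s|\,\|\dv(F\circ u_0)\|_1 .
\end{equation}
For $\beta=0$ and $u_0\in BV$, the function $u(t)\in L^1_\loc$ depends continuously on $F$ in the $C^2$ norm \cite[Theorem 2.6]{CMR}.

\subsection{Structural assumptions}
The standing assumption is
\begin{flalign}
\label{R}\tag{R}&\textbf{Regularity: }f\text{ and }f_u\text{ are locally Lipschitz on }\R^n\times\R.&&
\end{flalign}
Then $d(x,k)=d(x,0)+\int_0^k\dv_xf_u(x,\xi)\,d\xi$ is locally bounded, and locally Lipschitz in $k$, locally uniformly in $x$. The letter $\omega$ always denotes a continuous non-decreasing function $[0,\infty)\to(0,\infty)$. The uniqueness theorem uses
\begin{flalign}
\label{G}\tag{G}&\textbf{Growth: }\text{for each }r\text{ there is }C_r\text{ such that, for }|x|\le r\text{ and }k\in\R,&&\\
\notag&\qquad-\sgn(k)\,d(x,k)\le C_r\,\omega(|k|),\qquad|f(x,k)|\le C_r\big(|k|+\omega(|k|)\big).&&
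\end{flalign}
Kružkov's lower bound on $\dv_xf_u$ gives the first inequality with $\omega(k)=1+k$. In Section~\ref{s:mult} we assume instead that $f$ has the form \eqref{mult}, with
\begin{flalign}
\label{M}\tag{M}&\textbf{Product form: }g\text{ is locally Lipschitz, }h\in C^2,\ h(0)=h'(0)=0,&&\\
\notag&\qquad\text{and }h'\text{ is strictly increasing.}&&
\end{flalign}

\subsection{Summary of results}
The counter-examples are one-dimensional, and extend to $\R^n$ as functions of $x_1$.
\begin{enumerate}
\item Uniqueness: under \eqref{G}, the local $L^1$ contraction inequality holds between two entropy solutions as soon as \emph{one} of them satisfies $\liminf_{k\to\infty}\omega(k)|\{|u|>k\}|=0$ locally (Theorem~\ref{t:uni}).
\item Non-uniqueness: weak entropy solutions with bounded data need not be unique, even if $f_{uu}>0$, $f_u$ is bounded and the blow-up is arbitrarily slow (Theorem~\ref{t:convex}).
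\item Sharpness: the condition in the first item is automatic if $\int^\infty dk/\omega=\infty$. For every other $\omega$, the value $0$ cannot be replaced by any positive number (Theorem~\ref{t:sharp}). For $\omega=1+k^p$ with $p>1$, uniqueness holds in $L^p_\loc$ and fails in $L^{p,\infty}$.
\item Multiplicative fluxes: uniqueness fails locally if and only if a stationary profile of non-zero flux, with characteristics all moving in one direction, is integrable across a zero of $g$ (Theorem~\ref{t:mult}). Under the hypotheses of \cite{GSV}, this means that $g$ has an isolated zero.
\item Selection: for smooth $f$ with $f(x,0)=0$ and $u_0\in L^1(\R^n)$, exactly one evolution maximises the dissipation common to all levels $k$ (Theorem~\ref{t:sel}). It is an entropy solution if $f$ grows at most linearly in $u$, or if $n=1$ and $u_0\in BV$ has compact support.
\end{enumerate}
Outside the class \eqref{mult}, the results are sharp in terms of the growth rate $\omega$; we do not classify individual fluxes.

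\section{Uniqueness}\label{s:uni}

\subsection{Doubling of variables with one bounded function}
By \eqref{split}, the large values of a function play no part when it is compared with a bounded one.

\begin{lemma}\label{l:double}
Let $v\in L^1_\loc$ and $|w|\le K$ on an open subset of $\Omega_T$, and let $\alpha,\nu$ be Radon measures there. Suppose that $D_k[w]\ge-\nu$ for all $k\in\R$, and $R_k[v]\ge-\alpha$ for $|k|\le K$. Then
\begin{equation}\label{rel}
\partial_t\big(|v-w|-|v|\big)+\dv\big(q(x,v,w)-q(x,v,0)\big)-\sgn(v)d(x,0)\le\alpha+\nu .
\end{equation}
In particular, if $f\circ v\in L^1_\loc$ and $D_k[v]\ge0$ for all $k$, the choice $\alpha=D_0[v]$ gives
\begin{equation}\label{onesided}
\partial_t|v-w|+\dv q(x,v,w)\le\nu .
\end{equation}
\end{lemma}

\begin{proof}
Replacing $v$ by $v^{K+1}$ changes neither the hypothesis nor \eqref{rel}, so let $v$ be bounded. Put $\lambda=D_0[v]-\alpha$. Then $D_k[v]\ge\lambda$ for $|k|\le K$, and we must show that $\partial_t|v-w|+\dv q(x,v,w)\le\nu-\lambda$.

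Let $\varphi\ge0$ be a test function and $\rho_\eps=\rho_\eps(x-y,t-s)$ a standard even mollifier. Write $v=v(x,t)$ and $w=w(y,s)$. Test the inequality for $v$ at level $w$, and the inequality for $w$ at level $v$, with $\varphi(x,t)\rho_\eps$. Integrating in the remaining variables and adding, we obtain
\[
\int\big(|v-w|\varphi_t+q(x,v,w)\cdot\nabla\varphi\big)\rho_\eps+E_\eps\ge\langle\lambda,\varphi\rangle-\langle\nu,\varphi*\rho_\eps\rangle,
\]
where the integrals are over $(x,t,y,s)$ and
\begin{gather*}
E_\eps=\int\varphi\,\Big\{H_\eps(v,w)+\sgn(v-w)\big(d(y,w)-d(x,w)\big)\rho_\eps\Big\},\\
H_\eps(a,b)=\dv_y\big[\big(q(y,a,b)-q(x,a,b)\big)\rho_\eps\big].
\end{gather*}
For fixed $a,b$ we have $\int H_\eps(a,b)\,dy=0$, so we may subtract $H_\eps(v(x,t),w(x,t))$ inside the braces. By \eqref{R}, $H_\eps$ is Lipschitz in $b$ with constant $C\eps^{-n-1}$. Therefore
\[
|E_\eps|\le\frac C{\eps^{n+1}}\int_{|(x,t)-(y,s)|\le\eps}\varphi\,\Big(|w(y,s)-w(x,t)|+\sup_{|k|\le K}|d(y,k)-d(x,k)|\Big).
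\]
Since $d$ is Lipschitz in $k$, the supremum can be restricted to finitely many $k$ with an arbitrarily small error. Continuity of translations in $L^1$ now gives $E_\eps\to0$, and the claim follows.
\end{proof}

\subsection{A sufficient condition for uniqueness}

\begin{theorem}\label{t:uni}
Assume \eqref{R} and \eqref{G}. Let $u,w$ be entropy solutions, and suppose that
\begin{equation}\label{tail}
\liminf_{k\to\infty}\ \omega(k)\,\big|\{(x,t)\in Q:|w(x,t)|>k\}\big|=0\qquad\text{for every compact }Q\subset\Omega_T .
\end{equation}
Then
\begin{equation}\label{kato}
\partial_t|u-w|+\dv q(x,u,w)\le0\qquad\text{in }\Omega_T .
\end{equation}
If moreover $|f\circ u-f\circ w|\le C|x||u-w|$ for large $|x|$, then $\|u(t)-w(t)\|_1\le\|u_0-w_0\|_1$ for almost every $t$.
\end{theorem}

The last hypothesis only serves to exclude waves from spatial infinity. It holds if $|f_u|\le C(1+|x|)$, or if $u=w$ for large $|x|$.

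\begin{proof}
Take $k>0$ such that $\{|w|=k\}$ is null, and put
\[
\mu_k=\tfrac12\big(D_k[w]+D_{-k}[w]\big),\qquad e_k=\one_{\{|w|>k\}}\sgn(w)\,d(x,w^k).
\]
We have $|w-w^k|=\frac12(|w-k|+|w+k|)-k$ and $w^k=\frac12(|w+k|-|w-k|)$. Together with the corresponding identities for the fluxes, these give
\begin{align}
\partial_t|w-w^k|+\dv q(x,w,w^k)&=-\mu_k-e_k,\label{id1}\\
\partial_tw^k+\dv(f\circ w^k)&=\tfrac12\big(D_k[w]-D_{-k}[w]\big)+\sgn(w)e_k.\label{id2}
\end{align}
For $|l|<k$, \eqref{split} and \eqref{id1} give $D_l[w^k]=D_l[w]-\mu_k-e_k$. For $|l|>k$, $D_l[w^k]$ is $\sgn(l)$ times the left-hand side of \eqref{id2}. In both cases $D_l[w^k]\ge-\mu_k-|e_k|$, and so this holds for all $l$.

Apply \eqref{onesided} to $u$ and $w^k$, and add \eqref{id1}. The measure $\mu_k$ cancels:
\[
\partial_t\big(|u-w^k|+|w^k-w|\big)+\dv\big(q(x,u,w^k)+q(x,w^k,w)\big)\le|e_k|-e_k .
\]
Fix a compact set $Q$, and let $k\to\infty$ along a sequence realising \eqref{tail}. Since $\omega$ is continuous, we may increase each $k$ slightly so that $\{|w|=k\}$ is null. By \eqref{G},
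\[
|e_k|-e_k\le C\omega(k)\one_{\{|w|>k\}}\quad\text{on }Q,
\]
which tends to zero in $L^1(Q)$. The vector field under the divergence differs from $q(x,u,w)$ by at most
\[
C\big(|f\circ u|+|f\circ w|+|w|+\omega(k)\big)\one_{\{|w|>k\}},
\]
which also tends to zero in $L^1(Q)$. This proves \eqref{kato}.

For the last assertion, test \eqref{kato} with $\psi(e^{Ct}|x|/r)$, where $\psi$ is a non-increasing cut-off equal to $1$ on $[0,1]$, and let $r\to\infty$.
\end{proof}

\section{Non-uniqueness of weak entropy solutions}\label{s:non}
Suppose that $u\to+\infty$ on both sides of $x=0$, and that $f\circ u$ has no jump there. Then no entropy flux $q(x,u,k)$ has a jump either, even if characteristics leave the line on both sides. Kružkov's inequalities thus cannot detect an expansion shock located at $u=\infty$. We first exhibit this explicitly, and then at every critical growth rate.

\subsection{A strictly convex flux}

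\begin{theorem}\label{t:convex}
There is a constant $U_*$ with the following property. Let $U\in L^1_\loc(\R)$ be smooth for $x\ne0$ and constant for $|x|\ge1$, with $U\ge U_*$ and $U(x)\to\infty$ as $x\to0$. Then there is $f\in C^\infty(\R^2)$, with $f_{uu}>0$ and $f_u$ bounded, for which some bounded datum has a continuum of global weak entropy solutions. They are flux-bounded and satisfy $0\le u\le50\,U$.
\end{theorem}

\begin{proof}
Choose smooth functions $f_0,\psi$ with bounded first derivative and positive second derivative, such that $f_0(u)=e^{-u}$ for $u\ge0$ and $\psi(v)=\frac12v^2-3v$ on $[0,50]$. Let $\chi$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. With $b=\frac12\log U(x)$, define $f(0,u)=f_0(u)$ and
\[
f(x,u)=\chi\Big(\frac{2u}{U(x)}-1\Big)f_0(u)+\big(1-\chi(u-b)\big)\,\psi\Big(\frac u{U(x)}\Big),\qquad x\neq0 .
\]
Near any point $(0,u)$ we have $f=f_0(u)$, so $f$ is smooth. Clearly $f_u$ is bounded. In the two transition zones,
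\[
f_{uu}\ge e^{-1}U^{-1/2}-CU^{-1}\log U\ \text{ on }[b,b+1],\qquad f_{uu}\ge U^{-2}-Ce^{-U/2}\ \text{ on }[U/2,U].
\]
Both bounds are positive if $U_*$ is large, and elsewhere $f_{uu}>0$ is obvious. Moreover $f(x,0)=1$, and $f(x,Uv)=\psi(v)$ for $v\ge1$.

Let $y=\int_0^xU$. For $x\ne0$ and $t>0$, each of the functions
\[
w_1=\max_{3\le v\le50}\{v(y+2)-\psi(v)t\},\qquad w_2=50-t,\qquad w_3=3y+2|y|+\tfrac52t
\]
is a locally $C^{1,1}$ solution of $w_t+f(x,w_x)=0$. For $w_3$ this uses $\psi(1)=\psi(5)=-\frac52$. Put $w=\min(w_1,w_2)$. The datum $u_0=w_x(\cdot,0)$ vanishes for $y>-1$, so it is bounded.

Inside the rarefaction fan, $w_1=tv^2/2$ with $v=3+(y+2)/t$. It follows that at any time $\tau\in[4,5]$ we have $w_1<w_2$ for $y\le0$, and $3\le\partial_yw_1<5$ wherever $w_1\le w_2$. Hence $w(x,\tau)\le w(0,\tau)+3y+2|y|$ for all $x$, and
\[
w_\tau=\begin{cases}w,&t\le\tau,\\ \min\big(w,\ w_3+w(0,\tau)-\tfrac52\tau\big),&t\ge\tau,\end{cases}
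\]
is continuous. Let $u_\tau=\partial_xw_\tau$.

For $x\ne0$, $u_\tau$ is a weak solution of locally bounded variation with only downward jumps in $x$. By convexity it satisfies the entropy inequalities there. For all but finitely many $t$, a single function attains the minimum near $(0,t)$. Then either $u_\tau=0$ nearby, or $u_\tau\ge U$ and $f\circ u_\tau$ is continuous across $x=0$. In both cases $f\circ u_\tau$ and $q(x,u_\tau,k)$ have no jump at $x=0$. As these functions are locally bounded, the weak formulation and the entropy inequalities hold across the line.

Finally, $w_t(0,\tau)=-\psi(3+2/\tau)>\frac52$. Thus $u_\tau$ departs from $w_x$ exactly at time $\tau$, and the solutions $u_\tau$ are distinct.
\end{proof}

Since $U$ may diverge as slowly as we please, no condition $\Phi(|u|)\in L^1_\loc$, with $\Phi$ finite and increasing, ensures uniqueness for all smooth fluxes.

\subsection{Non-uniqueness at the threshold}

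\begin{theorem}\label{t:sharp}
Suppose that $\int_0^\infty dk/\omega(k)<\infty$, and let $\delta>0$. There are a bounded flux $f\in C^\infty(\R^2)$, with $f(x,0)=0$ and $|f_x(x,u)|\le\omega(|u|)$, and a datum $u_0\in C_c^\infty(\R)$ which has a continuum of global weak entropy solutions. Each is non-negative, Lipschitz in time with values in $L^1$, compactly supported on bounded time intervals, and satisfies
\begin{equation}\label{weaktype}
\omega(k)\,\big|\{x:u(x,t)>k\}\big|\le\delta\qquad\text{for all }k\ge1,\ t\ge0 .
\end{equation}
If $\log\omega$ is Lipschitz, then in addition $|f_u|\le C(1+|x|)$.
\end{theorem}

\begin{proof}
If $u$ is a solution for $f$, then $u(x/\lambda,\mu t)$ is a solution for $\lambda\mu f(x/\lambda,u)$. It is therefore enough to obtain the bound on $f_x$ and \eqref{weaktype} up to constant factors.

\emph{Step 1: the flux.} Choose a smooth odd function $\sigma$ with $\sigma'>0$, comparable to $\omega$ on $[1,\infty)$. If $\log\omega$ is Lipschitz, choose it with $\sigma'\le C\sigma$ on $[1,\infty)$. Let $\phi\in C_c^\infty(\R)$ be even, with $\phi(s)=s^2-s^4$ on $[-1,1]$, and set
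\[
f(x,u)=\phi\big(x\sigma(u)\big).
\]
The bounds on $f$, $f_x$ and $f_u$ follow. On $[0,1]$, $\phi$ increases strictly to its maximum $\frac14$ at $1/\sqrt2$, and then decreases strictly to $0$. Define
\[
U(x)=\sigma^{-1}\Big(\frac1{|x|}\Big),\qquad V(x)=\sigma^{-1}\Big(\frac1{\sqrt2\,|x|}\Big).
\]
Since $|\{U>k\}|=2/\sigma(k)$, the function $U$ is locally integrable, and $0\le u\le U$ implies \eqref{weaktype} up to a constant. Fix $r>0$ and any non-zero $u_0\in C_c^\infty((-r,0))$ with $0\le u_0\le U$.

\emph{Step 2: approximation.} Let $\rho_\eps$ be smooth, positive, even and non-decreasing in $|x|$, with $|\rho_\eps'|\le1$. We take it equal to $|x|$ for $\eps\le|x|\le1/\eps$, and constant for large $|x|$. Let $\chi\in C_c^\infty((-1,1))$ take values in $[0,1]$ and equal $1$ near $0$. For $\theta\in[0,1]$, let $u^{\eps,\theta}$ be Kružkov's solution with datum $u_0$ and flux
\[
f^{\eps,\theta}(x,u)=\big(1-\theta\chi(x/\eps)\big)\,\phi\big(\rho_\eps(x)\sigma(u)\big).
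\]
The first factor is a bottleneck, open for $\theta=0$ and closed for $\theta=1$.

Both $0$ and $\sigma^{-1}(1/\rho_\eps)$ are stationary solutions, and for small $\eps$ they enclose $u^{\eps,\theta}$. Hence $0\le u^{\eps,\theta}\le U$ for $|x|\le1/\eps$, and the flux of $u^{\eps,\theta}$ lies in $[0,\frac14]$. For $x\ge1$ this flux is at most $\rho_\eps\sigma(u^{\eps,\theta})\le Cxu^{\eps,\theta}$. By conservation of mass, $u^{\eps,\theta}(t)$ is supported in $[-r,e^{Ct}]$. By \eqref{lip}, the family is uniformly Lipschitz in time with values in $L^1$.

\emph{Step 3: compactness.} Write $u=u^{\eps,\theta}$ and
\[
z=-q(x,u,V)=\sgn(u-V)\big(\tfrac14-f(x,u)\big).
\]
For fixed $x\neq0$, this is a continuous and strictly increasing function of $u\in[0,U(x)]$. In $\{\eps<|x|<1/\eps\}$ the function $V$ is a stationary solution, so $\partial_t|u-V|-z_x\le0$. A signed distribution which is the divergence of a uniformly bounded field has locally uniformly bounded mass. The Lipschitz estimate in time bounds the measures $\partial_t|u-V|$ and $z_t$ locally. Therefore $z$ is bounded in $BV_\loc(\{x\ne0,\ t>0\})$ as $\eps\to0$, uniformly in $\theta$.

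Thus every sequence $(\eps_j,\theta_j)$ with $\eps_j\to0$ has a subsequence along which $u^{\eps_j,\theta_j}$ converges almost everywhere. By Step 2 it converges in $C([0,T];L^1)$ for every $T$, and the fluxes converge boundedly.

For fixed $k$ and $|x|\le\eps$ we have $\phi(\rho_\eps\sigma(k))=O(\eps^2)$. Hence $f^{\eps,\theta}(\cdot,k)$ and its derivative converge almost everywhere and locally boundedly to $f(\cdot,k)$ and $f_x(\cdot,k)$. Every limit is therefore a weak entropy solution for $f$, with all the stated properties.

\emph{Step 4: mass crosses the open bottleneck.} Let $u$ be the limit along a sequence $(\eps_j,0)$. For $\theta=0$, the function $\sigma^{-1}(1/(\sqrt2\rho_\eps))$ is a stationary solution on the whole line. By \eqref{onesided} and the identity $2\min(a,b)=a+b-|a-b|$, its minimum with $u^{\eps,0}$ is a weak supersolution. In the limit, $v=\min(u,V)$ satisfies
\[
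v_t+(f\circ v)_x\ge0\qquad\text{in }\R\times(0,\infty).
\]
Suppose that $u=0$ for $x>0$ at all times. Then $v$ is supported in $[-r,0]$, and testing with $x+r+1$ gives
\[
\int_0^\infty\!\!\int f\circ v\,dx\,dt\le(r+1)\|u_0\|_1 .
\]
So $f\circ v\to0$ almost everywhere in $x$ along some times $t_i\to\infty$. Since $f(x,\cdot)$ is strictly increasing on $[0,V(x)]$, we get $v(t_i)\to0$, and hence $u(t_i)\to0$, almost everywhere. As $u\le U$, this contradicts conservation of mass. Consequently $m:=\int_0^\infty u(x,T)\,dx>0$ for some $T$.

\emph{Step 5: a continuum of limits.} The function $m_j(\theta)=\int_0^\infty u^{\eps_j,\theta}(x,T)\,dx$ is continuous on $[0,1]$, by continuous dependence on the flux. Moreover $m_j(1)=0$ and $m_j(0)\to m$. Given $m'\in[0,m)$, we can thus choose $\theta_j$ with $m_j(\theta_j)=m'$ for large $j$. Step 3 then yields a weak entropy solution whose mass on $(0,\infty)$ at time $T$ is $m'$.
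\end{proof}

\begin{corollary}\label{c:osgood}
For any $n\ge1$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\int_0^\infty dk/\omega(k)=\infty$.
\item[(ii)] For every flux satisfying \eqref{R}, \eqref{G} and $|f_u|\le C(1+|x|)$, each $u_0\in L^1_\loc$ has at most one entropy solution.
\end{enumerate}
\end{corollary}

\begin{proof}
If $w\in L^1(Q)$, then $|Q\cap\{|w|>k\}|$ is integrable in $k$. So (i) implies \eqref{tail}, and Theorem~\ref{t:uni} gives (ii).

If (i) fails, put $\tilde\omega(k)=\min_{0\le s\le k}\omega(s)e^{k-s}\le\omega(k)$. This function is non-decreasing, its logarithm is Lipschitz, and
\[
\frac1{\tilde\omega(k)}\le\sum_{j\in\mathbb Z,\ 0\le j\le k}\frac{e^{j+1-k}}{\omega(j)}
\]
is integrable. Theorem~\ref{t:sharp}, applied to $\tilde\omega$, shows that (ii) fails.
\end{proof}

\section{A necessary and sufficient condition for multiplicative fluxes}\label{s:mult}
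Assume \eqref{M}, and let $G=\{g=0\}$. For $c>0$ and $x\notin G$, define $U_c^\pm(x)$ by
\[
|g(x)|\,h(U_c^\pm(x))=c,\qquad\pm g(x)\,U_c^\pm(x)>0 .
\]
These are the stationary profiles whose characteristics move to the right and to the left, respectively. We set $|U_c^\pm|=\infty$ on $G$, and $U_0^\pm=0$. Off $G$, the function $c\mapsto|U_c^\pm|$ is increasing and strictly concave, with infinite slope at $0$. In particular,
\begin{equation}\label{conc}
\tfrac cM|U_M^\pm|\le|U_c^\pm|\le|U_M^\pm|\qquad\text{for }0\le c\le M .
\end{equation}
We call $x_0\in G$ \emph{permeable} if $U_1^+$ or $U_1^-$ is integrable on a neighbourhood of $x_0$.

To exclude waves from spatial infinity we use the condition of \cite[Section 3.2]{GSV}. If $g$ has no zero near $-\infty$, respectively near $+\infty$, we require
\begin{equation}\label{I}
\int_{-\infty}\frac{dx}{|f_u(x,U_c^+)|}=\infty,\qquad\text{respectively}\qquad\int^{+\infty}\frac{dx}{|f_u(x,U_c^-)|}=\infty,\qquad\text{for all }c>0 .
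\end{equation}

\begin{theorem}\label{t:mult}
Assume \eqref{M}.
\begin{enumerate}
\item[(i)] If $g$ has a permeable zero, then some bounded, compactly supported datum has a continuum of global flux-bounded entropy solutions.
\item[(ii)] If $g$ has no permeable zero and \eqref{I} holds, then every datum has at most one flux-bounded entropy solution.
\end{enumerate}
\end{theorem}

\subsection{Non-uniqueness at a permeable zero}

\begin{proof}[Proof of Theorem~\ref{t:mult}(i)]
After a reflection in $x$, we may assume that $U_1^+$ is integrable on an open interval containing a zero of $g$. Pick $a\notin G$ in this interval, to the left of that zero, and let $x_0$ be the first zero to the right of $a$. Let $[a,b)$ be the largest interval on which $U_1^+$ is locally integrable. Then $b>x_0$, $b\in G\cup\{\infty\}$, and $G\cap[a,b)$ is null.

For $a\le x<b$ and $t>0$, define
\[
W(x,t)=\max_{0\le c\le1}\Big\{\int_a^x|U_c^+(y)|\,dy-ct\Big\}.
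\]
By strict concavity the maximiser $c=c(x,t)$ is unique, and hence continuous. It is non-decreasing in $x$ and non-increasing in $t$. It vanishes at $x=a$; for $x>a$ it is positive and tends to $1$ as $t\to0$. With $\bar u=U^+_{c(x,t)}(x)$ we have
\[
W_x=|\bar u|,\qquad W_t=-c,\qquad(\bar u,f\circ\bar u)=\sgn(g)\,(W_x,-W_t).
\]

Fix $x_1\in(a,x_0)$ and let $m=\int_a^{x_1}|U_1^+|$. For $0\le\mu\le m$, put
\[
u_\mu=\bar u\,\one_{E},\qquad E=\{a<x<x_0,\ W<m\}\cup\{x_0<x<b,\ W<\mu\}.
\]
Then $|f\circ u_\mu|\le1$, $\|u_\mu(t)\|_1\le m$, and $u_\mu(t)\to U_1^+\one_{(a,x_1)}$ in $L^1$ as $t\to0$. For $x>x_0$, the function $W(x,\cdot)$ decreases continuously from a value above $m$ to $0$. Hence the functions $u_\mu$ are distinct.

It remains to check the entropy inequalities. Fix $k$, and let
\[
A=|\bar u-k|-|k|,\quad B=q(x,\bar u,k)-q(x,0,k),\quad S=\big(\sgn(\bar u-k)+\sgn k\big)g'h(k).
\]
Since $D_k[0]=0$, we have $-D_k[u_\mu]=(\one_EA)_t+(\one_EB)_x+\one_ES$. Explicitly,
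\[
(A,B)=\begin{cases}(|\bar u|,\ c),&gk\le0,\\
(|\bar u|-2|k|,\ c-2|g|h(k)),&gk>0,\ |k|<|\bar u|,\\
(-|\bar u|,\ -c),&gk>0,\ |k|\ge|\bar u|.\end{cases}
\]
From this and the convexity of $h$,
\begin{equation}\label{AB}
|\bar u|B-cA\ge0,\qquad|B|\le c,\qquad B\ge-|g|h(k).
\end{equation}

We claim that $A_t+B_x+S=0$ in $(a,b)\times(0,\infty)$. Off $G$, the function $\bar u$ is a continuous weak solution of locally bounded variation, and the claim is the chain rule. Near a point with $x\in G$ we have $|\bar u|>|k|$. There $A-W_x$ is independent of $t$, while $B=-W_t-\gamma h(k)$ and $S=\gamma'h(k)$ for the Lipschitz function $\gamma=|g|+\sgn(k)g$. So the claim holds there too.

For a smooth function $\Theta(x,W)$, non-increasing in $W$, it follows that
\[
(\Theta A)_t+(\Theta B)_x+\Theta S=\Theta_W\,(|\bar u|B-cA)+\Theta_xB\le\Theta_xB .
\]
We approximate $\one_E$ by such functions, supported in $a<x<b$, with $|\Theta_x|\le C/\eps$ and $\Theta_x$ supported within distance $\eps$ of $a$, $x_0$ and $b$. Because $\mu\le m$, we can take $\Theta_x\le0$ near $x_0$ and $b$. By \eqref{AB}, the positive part of $\Theta_xB$ tends to zero in $L^1_\loc$, since $c$ vanishes at $a$ and $g$ vanishes at $x_0$ and at a finite $b$. Hence $D_k[u_\mu]\ge0$.
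\end{proof}

\subsection{Uniqueness without permeable zeros}

\begin{proof}[Proof of Theorem~\ref{t:mult}(ii)]
Let $u$ be an entropy solution with $|f\circ u|\le M$, and fix a finite $T'<T$. Put $P=P[u]=\sgn(u)f\circ u$. Its positive and negative parts $P^\pm$ are the fluxes carried to the right and to the left. By \eqref{conc},
\begin{equation}\label{PU}
P^\pm\,|U_M^\pm|\le M|u|\qquad\text{off }G .
\end{equation}

\emph{Step 1: no net emission from a zero.} For $0\le\theta\in C_c^\infty((0,T))$, let $p(x)=\int\theta P\,dt$. The inequality $D_0[u]\ge0$ gives $p'\le\int\theta'|u|\,dt\in L^1_\loc$. So $p$ has essential one-sided limits, and $p(x-)\ge p(x+)$.

Suppose that $p(x_0+)>0$ for some $x_0\in G$. Then $p\ge\delta>0$ almost everywhere on a two-sided neighbourhood of $x_0$. There $G$ is null, and \eqref{PU} gives $\delta|U_M^+|\le M\int\theta|u|\,dt$. This makes $x_0$ permeable. Hence $p(x_0+)\le0$, and likewise $p(x_0-)\ge0$, for all $x_0\in G$.

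\emph{Step 2: no emission at all.} Let $(a,b)$ be a component of $\R\setminus G$. We claim that, at finite endpoints,
\begin{equation}\label{noflow}
\lim_{\eps\to0}\frac1\eps\int_0^{T'}\!\!\int_a^{a+\eps}P^+\,dx\,dt=0,\qquad\lim_{\eps\to0}\frac1\eps\int_0^{T'}\!\!\int_{b-\eps}^bP^-\,dx\,dt=0 .
\end{equation}
By the symmetries $x\mapsto-x$ and $u\mapsto-u$, it is enough to treat the endpoint $a$ with $g>0$ on $(a,b)$.

In $(a,b)$ the solution is locally bounded, hence weak. So there is a locally Lipschitz $w$ with $w_x=u$ and $w_t=-f\circ u\in[-M,0]$. Since $u(t)$ is integrable up to $a$ for almost every $t$, and $|w_t|\le M$, the function $w$ extends continuously to $x=a$. Let $t_*$ be the largest $t\le T'$ with $w(a,t)=w(a,0)$. Then
\begin{equation}\label{early}
\int_0^{t_*}|P|\,dt=w(x,0)-w(x,t_*)\to0\qquad\text{as }x\to a .
\end{equation}

Now let $t_*<t_0\le T'$. Choose $\delta>0$ so that $\max w(\cdot,t_0)<\min w(\cdot,0)$ on $[a,a+\delta]$. For $a<x_1<x_2<a+\delta$, put $\ell=\min\{w(x_1,t_0),w(x_2,t_0)\}$ and
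\[
\varphi=(\ell-w)^+\,(t_0-t)^+\,\one_{[x_1,x_2]}(x).
\]
This function vanishes near $t=0$. It also vanishes at $x_1$ and $x_2$, because $w_t\le0$. It is therefore an admissible Lipschitz test function for $D_0[u]\ge0$. Since $|u|w_t+Pw_x=0$, we obtain
\[
\int_0^{t_0}\!\!\int_{x_1}^{x_2}(\ell-w)^+|w_x|\,dx\,dt\le0 .
\]
Hence $w(\cdot,t_0)\ge\ell$ on $[x_1,x_2]$. This says that $w(\cdot,t_0)$ is quasi-concave on $[a,a+\delta]$, so it is monotone near $a$.

Let $J$ be the measurable set of $t\in(t_*,T')$ for which $w(\cdot,t)$ is non-decreasing near $a$. For almost every $t\in(t_*,T')$, $P^-$ vanishes near $a$ if $t\in J$, and $P^+$ vanishes near $a$ otherwise. By \eqref{early} and dominated convergence,
\[
\frac1\eps\int_0^{T'}\!\!\int_a^{a+\eps}P^+\,dx\,dt=\frac1\eps\int_J\int_a^{a+\eps}P\,dx\,dt+o(1).
\]
Approximate $\one_J$ in $L^1$ by functions $\theta$ as in Step 1. Since $|P|\le M$, the upper limit of the right-hand side is at most $0$. This proves \eqref{noflow}.

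\emph{Step 3: uniqueness off $G$.} Let $v$ be a second solution with the same datum and $|f\circ v|\le M$. Lemma~\ref{l:double} gives $|u-v|_t+q(x,u,v)_x\le0$ in $(a,b)\times(0,T)$. As $h$ is monotone on each half-line,
\[
-P^-[u]-P^-[v]\le q(x,u,v)\le P^+[u]+P^+[v].
\]
By \eqref{noflow}, cutting off at a finite endpoint produces no positive contribution in the limit.

If $a=-\infty$, we use $q(x,u,v)\le\lambda(x)|u-v|$, where $\lambda=f_u(x,U_M^+)$. Let $Y'=1/\lambda$, and let $\zeta$ be non-decreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. The cut-off $\zeta(Y(x)-t+r)$ vanishes near $-\infty$ by \eqref{I}, contributes a non-positive term, and tends to $1$ as $r\to\infty$. The case $b=\infty$ is symmetric. Thus $u=v$ on $(a,b)\times(0,T')$.

\emph{Step 4: uniqueness on $G$.} Let $\theta\in C_c^\infty([0,T))$ be non-increasing, and put $p_k(x)=\int\theta\,q(x,u,k)\,dt$. The entropy inequality gives
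\[
p_k'\le\theta(0)|u_0-k|+\int\big(\theta'|u-k|-\theta\sgn(u-k)g'h(k)\big)\,dt .
\]
So $p_k\in BV_\loc$. Both $p_k$ and $g$ vanish on $G$, hence their pointwise derivatives vanish almost everywhere on $G$. For almost every $x\in G$ and all rational $k$, we get
\[
\int|\theta'||u-k|\,dt\le\theta(0)|u_0-k|.
\]
Letting $k\to u_0(x)$ shows that $u=u_0$ almost everywhere on $G\times(0,T)$.
\end{proof}

\section{Selection by maximal dissipation}\label{s:sel}
In this section $n$ is arbitrary, $f\in C^\infty$ and $f(x,0)=0$. No growth condition is imposed. For any $v\in C([0,\infty);L^1(\R^n))$, define
\[
\Lambda_v(t)=\|v(0)\|_1-\|v(t)\|_1-\inf_\alpha\alpha(\Omega_t).
\]
The infimum is over non-negative measures $\alpha$ on $\Omega_t$ such that $R_k[v]\ge-\alpha$ for all $k$, with $\inf\emptyset=\infty$.

To see the meaning of $\Lambda_v$, let $v$ be an entropy solution with $f\circ v\in L^1(\Omega_t)$. Then $D_0[v](\Omega_t)=\|v(0)\|_1-\|v(t)\|_1$, and the constraint reads $D_0[v]-\alpha\le D_k[v]$. So $\Lambda_v(t)\ge0$ is the mass of the largest measure lying below all the $D_k[v]$. It is the dissipation common to all levels, which vanishes for bounded solutions.

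\begin{theorem}\label{t:sel}
There is a strongly continuous semigroup $(S_t)$ of order-preserving contractions of $L^1(\R^n)$ with the following property. If $u(t)=S_tu_0$, then $\Lambda_u\ge0$, and every $v\in C([0,\infty);L^1)$ satisfies
\begin{equation}\label{maxdiss}
\|v(t)-u(t)\|_1+\Lambda_v(t)\le\|v(0)-u_0\|_1+\Lambda_u(t)\qquad\text{for all }t>0 .
\end{equation}
In particular, $u$ is the only curve starting from $u_0$ that maximises $\Lambda(t)$ for all $t$. It is an entropy solution in each of the following cases:
\begin{enumerate}
\item[(a)] $|f(x,k)|\le C_r(1+|k|)$ for $|x|\le r$ and every $r$;
\item[(b)] $n=1$ and $u_0\in BV$ has compact support. In this case $u$ is flux-bounded.
\end{enumerate}
\end{theorem}

Outside (a) and (b) we make no claim that $f\circ u$ is locally integrable. The same difficulty already arises for Crandall's semigroup \cite{C} in the homogeneous case.

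\begin{proof}
\emph{Step 1: absorbing approximations.} Let $f_N\in C_c^\infty$ satisfy $f_N(x,0)=0$ and agree with $f$ for $|x|,|u|\le N+3$. Let $\chi_N$ be smooth and non-increasing, equal to $1$ on $[0,N]$ and to $0$ on $[N+1,\infty)$. Let $\vartheta_N$ be smooth and non-decreasing, equal to $u$ for $|u|\le N+1$ and constant near $\pm\infty$. Put
\[
\beta_N(x,u)=L_N\,\vartheta_N(u)\big(1-\chi_N(|x|)\chi_N(|u|)\big),
\]
where $L_N\ge\|\dv_xf_N\|_\infty$ will be fixed below. This function is non-decreasing in $u$.

Let $u_N$ be Kružkov's solution of
\[
\partial_tu_N+\dv(f_N\circ u_N)+\beta_N(x,u_N)=0,\qquad u_N(0)=(u_0)^N\,\one_{\{|x|<N\}} .
\]
It has compact support in $x$. The constants $\pm(N+1)$ are a supersolution and a subsolution, so $|u_N|\le N+1$.

Write $b_N=|\beta_N(x,u_N)|$, and let $\ell_N(t)=\int_{\Omega_t}b_N$ be the absorbed mass. The entropy inequality at level $0$ says that
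\[
\alpha_N:=-\partial_t|u_N|-\dv\big(\sgn(u_N)f_N\circ u_N\big)-b_N\ge0 ,
\]
and integration gives
\begin{equation}\label{alphaN}
\alpha_N(\Omega_t)=\|u_N(0)\|_1-\|u_N(t)\|_1-\ell_N(t).
\end{equation}
In particular $0\le\ell_N\le\|u_0\|_1$.

For $|x|<N+3$ and all $k$, we have $D_k[u_N]\ge\sgn(u_N-k)\beta_N(x,u_N)\ge-b_N$. Here $f_N$ may be replaced by $f$, because for $|k|>N+1$ the terms containing $f(x,k)$ cancel. For $|x|<N$, absorption acts only where $|u_N|>N$. Therefore
\begin{equation}\label{good}
D_k[u_N]\ge b_N\ge0\quad\text{and}\quad R_k[u_N]\ge-\alpha_N\qquad\text{for }|x|<N,\ |k|\le N .
\end{equation}

\emph{Step 2: comparison with an arbitrary curve.} Let $v\in C([0,\infty);L^1)$. Let $\alpha\ge0$ be a measure on $\Omega_t$ with $R_k[v]\ge-\alpha$ for $|x|<N+3$ and $|k|\le N+1$. We claim that, if $L_N$ is large enough in terms of $f$ and $N$ only,
\begin{equation}\label{basic}
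\begin{split}
\|v(t)-u_N(t)\|_1+\Big[\|v(0)\|_1&-\|v(t)\|_1-\alpha(\Omega_t)\Big]\\
&\le\|v(0)-u_N(0)\|_1+\ell_N(t)+\frac{\|u_0\|_1}N .
\end{split}
\end{equation}
Let $\zeta=\chi_{N+1}(|x|)$. On the support of $\nabla\zeta$ we have $b_N=L_N|u_N|$. There, both $|\nabla\zeta||q(x,v,u_N)-q(x,v,0)|$ and $|\nabla\zeta||f\circ u_N|$ are at most $C_N|u_N|$, with $C_N$ independent of $L_N$, $u_0$ and $v$. Testing \eqref{rel} with $\zeta$, and $\alpha_N\ge0$ with $1-\zeta$, gives
\begin{align*}
\int\zeta\big(|v-u_N|-|v|\big)(t)\,dx&\le\|v(0)-u_N(0)\|_1-\|v(0)\|_1+\alpha(\Omega_t)+\ell_N(t)+\frac{C_N}{L_N}\|u_0\|_1,\\
\int(1-\zeta)|u_N(t)|\,dx&\le\frac{C_N}{L_N}\|u_0\|_1 .
\end{align*}
Since $|v-u_N|-|v|\le|u_N|$, adding these proves \eqref{basic} once $L_N\ge2NC_N$.

\emph{Step 3: convergence.} Let $M\ge N+3$. By \eqref{good} we may take $v=u_M$ and $\alpha=\alpha_M$ in \eqref{basic}. By \eqref{alphaN}, the bracket is then $\ell_M(t)$, so
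\[
\|u_M(t)-u_N(t)\|_1\le\ell_N(t)-\ell_M(t)+\|u_M(0)-u_N(0)\|_1+\frac{\|u_0\|_1}N .
\]
First, this gives $\limsup_M\ell_M(t)\le\liminf_N\ell_N(t)$, so $\ell_N(t)$ has a limit $\ell(t)\ge0$. The same inequality then shows that $u_N(t)$ is Cauchy in $L^1$. Call its limit $u(t)=S_tu_0$.

Contraction, preservation of order and the semigroup law pass to the limit. For $u_0\in C_c^\infty$ and large $N$, \eqref{lip} holds with the constant $L=\|\dv(f\circ u_0)\|_1$. By density and contraction, the curves $u_N$ are equicontinuous for every $u_0\in L^1$. Hence $u_N\to u$ in $C([0,T];L^1)$ for every $T$.

\emph{Step 4: maximal dissipation.} By \eqref{alphaN}, a subsequence of $\alpha_N$ converges weakly-$*$ on $\Omega_t$ to a measure $\alpha$ with
\[
\alpha(\Omega_t)\le\|u_0\|_1-\|u(t)\|_1-\ell(t).
\]
Since $R_k$ involves only a truncation, $R_k[u_N]\to R_k[u]$ whenever $\{u=k\}$ is null. So \eqref{good} gives $R_k[u]\ge-\alpha$ for all $k$, and therefore $\Lambda_u(t)\ge\ell(t)\ge0$. Letting $N\to\infty$ in \eqref{basic}, and optimising over the measures admissible for $v$, we obtain \eqref{maxdiss}.

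\emph{Step 5: the entropy inequalities.} By \eqref{good}, it suffices to show that $f\circ u_N\to f\circ u$ in $L^1_\loc$. In case (a) this follows from the convergence in $L^1$.

In case (b), first take $u_0\in C_c^\infty$. For $s<t$, the function
\[
p(x)=\int_s^t\sgn(u_N)\,f_N\circ u_N\,d\tau
\]
has compact support and satisfies $p'\le|u_N(s)|-|u_N(t)|$. The right-hand side has $L^1$ norm at most $L(t-s)$. Integrating from the left and from the right gives $|p|\le L(t-s)$. Thus $|f_N\circ u_N|\le L$, and bounded convergence applies. A compactly supported $BV$ datum is a limit of smooth data for which $L$ stays bounded, so the conclusion extends to it.
\end{proof}

If $\Lambda_u\equiv0$, then \eqref{maxdiss} shows that every entropy solution $v\in C([0,\infty);L^1)$ with datum $u_0$ and flux integrable on each $\Omega_t$ equals $u$. This is the case whenever $\|u(t)\|_1$ is constant. For the data of Theorem~\ref{t:sharp}, the selected solution must therefore lose mass.

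\section{Explicit examples}\label{s:ex}

\subsection{Polynomial fluxes}
For $f=xu^2$, condition \eqref{G} holds with $\omega=1+k^2$. By Theorem~\ref{t:uni}, a single solution in $L^2_\loc$ already rules out local non-uniqueness. The solutions of \cite{GSV} behave like $|x|^{-1/2}$, and so lie exactly at the threshold.

The construction in Theorem~\ref{t:sharp} works equally with $\sigma(u)=u^2$, since the solutions are non-negative. They take values in $\{|x|u^2\le1\}$, and changing the flux outside this region does not change $D_k[u]$. Hence the equation
\[
u_t+\big(x^2u^4-x^4u^8\big)_x=0
\]
has a continuum of weak entropy solutions for \emph{every} non-zero $u_0\in C_c^\infty((-\infty,0))$ with $0\le u_0\le|x|^{-1/2}$, however small.

The flux $xu^2+u^4$ is used in \cite[Section 4.2]{GSV} to produce blow-up everywhere from the non-integrable datum $u_0\equiv-1$. By Theorem~\ref{t:sel}(b), it nevertheless admits a global flux-bounded entropy solution for every compactly supported $BV$ datum.

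\subsection{Heterogeneities with zeros of finite order}
In addition to \eqref{M}, the paper \cite{GSV} assumes that $\partial G$ has no accumulation point, that $g$ vanishes there to order at most $\eta$, and that $h(u)\ge C|u|^{\eta+\eps}$ for large $|u|$. Under these assumptions $|U_1^\pm|\le C|x-x_0|^{-\eta/(\eta+\eps)}$ near an isolated zero $x_0$, which is therefore permeable. Every other zero belongs to an interval on which $g$ vanishes, and is not permeable. Given \eqref{I}, \emph{uniqueness thus fails if and only if $g$ has an isolated zero}. Neither a change of sign nor a non-zero derivative is needed.

Now drop the growth assumption on $h$. Let $g$ be bounded, with a single zero at the origin, near which $|g|$ is comparable to $|x|^a$, $a\ge1$. Let $h=|u|^p$ with $p\ge2$. Then Theorem~\ref{t:mult} says that flux-bounded entropy solutions are unique if and only if $p\le a$.

Finally, let $f=gh$ be smooth and satisfy \eqref{M} and \eqref{I}, and let $u_0\in BV$ have compact support. Consider a component $(a,b)$ of $\R\setminus G$ with $g>0$ and $a$ finite. The approximations $u_N$ of Section~\ref{s:sel} are bounded, so their flux vanishes at $a$. For large $N$, the entropy inequality for $u_N^+$ then gives
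\[
\int_0^{T'}P^+[u_N](x,t)\,dt\le\int_a^x|u_0|\qquad\text{for almost every }x\text{ near }a .
\]
By Fatou's lemma and symmetry, $S_tu_0$ satisfies \eqref{noflow}. So does any flux-bounded solution obeying the interface condition of \cite[Section 3.2]{GSV}, by dominated convergence. Steps 3 and 4 in the proof of Theorem~\ref{t:mult}(ii) show that the two coincide. In this setting, maximal dissipation selects the same solution as the Lax-type condition of \cite{GSV}.

\begin{thebibliography}{99}
\bibitem{AMG} Adimurthi, S. Mishra and G. D. Veerappa Gowda. Optimal entropy solutions for conservation laws with discontinuous flux-functions. \emph{J. Hyperbolic Differ. Equ.} 2 (2005), 783--837.
\bibitem{AKR} B. Andreianov, K. H. Karlsen and N. H. Risebro. A theory of $L^1$-dissipative solvers for scalar conservation laws with discontinuous flux. \emph{Arch. Ration. Mech. Anal.} 201 (2011), 27--86.
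\bibitem{BCW} Ph. Bénilan, J. Carrillo and P. Wittbold. Renormalized entropy solutions of scalar conservation laws. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 29 (2000), 313--327.
\bibitem{BP} F. Bouchut and B. Perthame. Kružkov's estimates for scalar conservation laws revisited. \emph{Trans. Amer. Math. Soc.} 350 (1998), 2847--2870.
\bibitem{CDT} J. A. Carrillo, M. Di Francesco and G. Toscani. Condensation phenomena in nonlinear drift equations. arXiv:1307.2275.
\bibitem{CG} R. M. Colombo and P. Goatin. A well posed conservation law with a variable unilateral constraint. \emph{J. Differential Equations} 234 (2007), 654--675.
\bibitem{CMR} R. M. Colombo, M. Mercier and M. D. Rosini. Stability and total variation estimates on general scalar balance laws. \emph{Commun. Math. Sci.} 7 (2009), 37--65.
\bibitem{CPS} R. M. Colombo, V. Perrollaz and A. Sylla. Conservation laws and Hamilton--Jacobi equations with space inhomogeneity. \emph{J. Evol. Equ.} 23 (2023).
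\bibitem{C} M. G. Crandall. The semigroup approach to first order quasilinear equations in several space variables. \emph{Israel J. Math.} 12 (1972), 108--132.
\bibitem{Daf} C. M. Dafermos. The entropy rate admissibility criterion for solutions of hyperbolic conservation laws. \emph{J. Differential Equations} 14 (1973), 202--212.
\bibitem{Dal} A.-L. Dalibard. Kinetic formulation for heterogeneous scalar conservation laws. \emph{Ann. Inst. H. Poincaré Anal. Non Linéaire} 23 (2006), 475--498.
\bibitem{GSV} S. S. Ghoshal, A. Sylla and P. Venkatesh. Failure of uniqueness for scalar conservation laws. arXiv:2601.08771.
\bibitem{GP} A. Yu. Goritsky and E. Yu. Panov. Locally bounded generalized entropy solutions to the Cauchy problem for a first-order quasilinear equation. \emph{Proc. Steklov Inst. Math.} 236 (2002), 110--123.
\bibitem{H} P. Hashash. $L^1$-contraction property of entropy solutions for scalar conservation laws with minimal regularity assumptions on the flux. arXiv:2405.14565.
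\bibitem{KR} K. H. Karlsen and N. H. Risebro. On the uniqueness and stability of entropy solutions of nonlinear degenerate parabolic equations with rough coefficients. \emph{Discrete Contin. Dyn. Syst.} 9 (2003), 1081--1104.
\bibitem{Kato} T. Kato. On the semi-groups generated by Kolmogoroff's differential equations. \emph{J. Math. Soc. Japan} 6 (1954), 1--15.
\bibitem{K} S. N. Kružkov. First order quasilinear equations in several independent variables. \emph{Math. USSR-Sb.} 10 (1970), 217--243.
\bibitem{T} B. Temple. Global solution of the Cauchy problem for a class of $2\times2$ nonstrictly hyperbolic conservation laws. \emph{Adv. in Appl. Math.} 3 (1982), 335--375.
\end{thebibliography}

\end{document}
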